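\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eord}{e_{\mathrm{ord}}}
\newcommand{\Lp}{\mathcal L_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On \MakeLowercase{\texorpdfstring{$p$}{p}}-adic \texorpdfstring{$L$}{L}-functions for \texorpdfstring{$\GL(2)\times\GL(3)$}{GL(2)xGL(3)} via forms of half-integral weight}
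\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Casazza and de Vera-Piquero: the central values $L(f\otimes\Ad(g),k)$, for $f$ and $g$ of weights $2k$ and $k+1$ moving in two Hida families, are interpolated by a one-variable $p$-adic $L$-function. The function is written directly in terms of a $\Lambda$-adic Shintani lifting, and its Euler factor at $p$ is read off from one commutator of operators on power series. The proof uses neither $p$-stabilisations nor families of Siegel forms, and no auxiliary $p$-adic $L$-function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The construction of $p$-adic $L$-functions for $\GL(2)\times\GL(3)$ goes back to Schmidt \cite{Sch93}, who treated the cyclotomic variable by means of modular symbols. Januszewski \cite{Jan24} later carried that method over to Hida families on $\GL(n)\times\GL(n+1)$. When the $\GL(3)$ factor is the adjoint of a modular form, Ichino's formula \cite{Ich05} for pullbacks of Saito--Kurokawa lifts offers a more explicit approach. Li \cite{Li09} used a $\Lambda$-adic Saito--Kurokawa lift to define a $p$-adic $L$-function with conjectural specialisations, and Casazza and de Vera-Piquero \cite{CdVP23} constructed one with an exact interpolation formula. The purpose of this note is to give a simpler proof of their theorem.

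Fix an odd squarefree integer $N\geq 1$, a prime $p\nmid 2N$, and an isomorphism $\C\simeq\C_p$. Let $k\geq 1$ be odd, and let $f\in S_{2k}^{\new}(N)$ and $g\in S_{k+1}^{\new}(N)$ be normalised newforms. With $\Gamma_{\C}(s)=2(2\pi)^{-s}\Gamma(s)$, and with $\Omega_f^-$ denoting Shimura's period, put\footnote{This is the archimedean factor of \cite{PdVP19}. The introduction of \cite{CdVP23} displays a different one, but the proof given there uses the completed $L$-series only through Theorem \ref{thm:central}. All references to \cite{CdVP23} follow its arXiv version.}
\begin{align*}
\Lambda(f\otimes\Ad(g),s)&:=\Gamma_{\C}(s)\Gamma_{\C}(s+k)\Gamma_{\C}(s-k+1)\,L(f\otimes\Ad(g),s),\\
\Lambda(f\otimes\Ad(g),k)^{\alg}&:=\frac{\Lambda(f\otimes\Ad(g),k)}{\langle g,g\rangle^2\,\Omega_f^-}.
\end{align*}
Like \cite{CdVP23}, we start from the following formula. It is due to Ichino for $N=1$, and to Pal--de Vera-Piquero \cite[Theorem 1.1]{PdVP19} and Chen \cite{Che20} in general.

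\begin{theorem}\label{thm:central}
Let $h\neq 0$ be a form in Kohnen's space $S_{k+1/2}(N)$ with the Hecke eigenvalues of $f$, and let $\varpi(F)$ be the restriction to $\mathcal H\times\mathcal H$ of its Saito--Kurokawa lift $F=\SK_N(h)$. Then
\[
\Lambda(f\otimes\Ad(g),k)=C(N,k)\cdot\frac{\langle f,f\rangle}{\langle h,h\rangle}\cdot\frac{|\langle\varpi(F),g\times g\rangle|^2}{\langle g,g\rangle^2},
\qquad C(N,k):=\frac{2^{k+1}}{N}\prod_{\ell\mid N}(1+\ell)^2,
\]
where $\ell$ runs over the primes dividing $N$.
\end{theorem}

Suppose that $f$ and $g$ are ordinary at $p$. Let $\alpha_f,\beta_f$ and $\alpha_g,\beta_g$ be the roots of their Hecke polynomials at $p$, where $\alpha_f$ and $\alpha_g$ are the unit roots, and set
\[
\mathcal E^{\circ}(f,\Ad(g)):=\left(1-\frac{\beta_f}{p^k}\right)\left(1-\frac{\beta_f\beta_g/\alpha_g}{p^k}\right),\qquad
\mathcal E(\Ad(g)):=\left(1-\frac{\beta_g}{\alpha_g}\right)\left(1-\frac{\beta_g}{p\alpha_g}\right).
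\]

Now let $\hf$ and $\hg$ be Hida families of tame level $N$ and trivial tame character, with coefficients in $\cR_{\hf}$ and $\cR_{\hg}$. The line of weights $(2k,k+1)$ is parametrised by the ring $\cR=\cR_{\hf}\otimes_{\Lambda,\sigma}\cR_{\hg}$, where $\sigma([t])=[t^2]$. Let $\cX$ be the set of its classical points $\nu=(\kappa,\lambda)$ at which $\hf(\kappa)$ and $\hg(\lambda)$ are the ordinary $p$-stabilisations of newforms $f_\kappa\in S_{2k}^{\new}(N)$ and $g_\lambda\in S_{k+1}^{\new}(N)$, for some $k$. Fix a system of Greenberg--Stevens $p$-adic periods $\{\Omega_\kappa^-\}$ for $\hf$. These notions are recalled in Section \ref{sec:families}. We prove the following.

\begin{theorem}[{cf.\ \cite[Theorems 1.2 and 6.3]{CdVP23}}]\label{thm:main}
There is a unique element $\Lp^{\circ}(\hf,\Ad(\hg))\in\mathrm{Frac}(\cR)$ which is regular at every $\nu=(\kappa,\lambda)\in\cX$ and satisfies
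\begin{equation}\label{eqn:interpolation}
\Lp^{\circ}(\hf,\Ad(\hg))(\nu)=\Omega_\kappa^-\cdot\mathscr C(N,k)^{-1}\cdot\frac{\mathcal E^{\circ}(f_\kappa,\Ad(g_\lambda))^2}{\mathcal E(\Ad(g_\lambda))^2}\cdot\Lambda(f_\kappa\otimes\Ad(g_\lambda),k)^{\alg},
\end{equation}
where $\mathscr C(N,k)=(-1)^{[k/2]}2^{2k}N^{-1}\prod_{\ell\mid N}(1+\ell)^2$.
\end{theorem}

\begin{remark}
In \cite{CdVP23} the formula is obtained on an open set where a chosen Shintani lifting does not vanish. We remove that restriction by letting the choice vary. Since $k$ is odd, the rounding convention in $[k/2]$ affects only a global sign.
\end{remark}

The proof in \cite{CdVP23}, the only one we know of in this generality, interpolates the two quotients in Theorem \ref{thm:central} separately. For the first, it combines Kohnen's formula at an auxiliary discriminant with the Greenberg--Stevens $p$-adic $L$-function. For the second, which is the main difficulty, it $p$-stabilises $F$ and places it in a $\Lambda$-adic family of Siegel forms. It then determines the pullback of $U_pF$ by solving a linear system in four unknowns, and extracts the Euler factor after a change of basis \cite[Section 4 and Appendix A]{CdVP23}.

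We work instead with the operator on power series in one variable
\begin{equation}\label{eqn:D}
\cD:\ \sum_{m\geq1}c_m\,q^m\ \longmapsto\ \sum_{n\geq1}\Bigl(\sum_{r\in\Z,\ r^2<4n}c_{4n-r^2}\Bigr)q^n .
\end{equation}
The second quotient in Theorem \ref{thm:central} equals $|\langle\cD h,g\rangle|^2$, so Siegel forms can be put aside before $p$ plays any role. If $h$ is the $\fd$-th Shintani lifting of $f$, then adjointness shows that the first quotient is $1/c_{|\fd|}(h)$. The effect of replacing $h$ by its $p$-stabilisation $h_\alpha$ is given by the identity
\begin{equation}\label{eqn:key}
(U^2-p^{k-1})\,\cD h_\alpha=\left(1-\frac{\beta_f}{p^k}\right)(U^2-\beta_f)\,\cD h,\qquad U=U_p,
\end{equation}
which does not involve $g$ and takes a few lines to prove. On the $g_\alpha$-component $U$ becomes $\alpha_g$, and the Euler factor appears already factorised. The outcome is the formula
\[
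\Lp^{\circ}(\hf,\Ad(\hg))=\frac{2\,\mathcal J_{\hg}(\cD\pmb\Theta)^2}{\mathbf c(|\fd|)},
\]
where $\pmb\Theta=\sum\mathbf c(m)q^m$ is the $\Lambda$-adic $\fd$-th Shintani lifting of $\hf$, and $\mathcal J_{\hg}$ takes the coefficient of $\hg$.

The results that we quote are those on which \cite{CdVP23} also builds: Theorem \ref{thm:central}, the Shintani liftings of \cite{CdVP22}, the basic theories of Kohnen and Hida, and the non-vanishing of quadratic twists. No result of \cite{CdVP23} itself is used.

Several of the ideas have earlier sources. The series $\cD h$ is the restriction to $z=0$ of the Jacobi form attached to $h$ \cite{EZ85}. Its relation with $\varpi(F)$ (Lemma \ref{lemma:pullback}) is known: see Anamby--Das \cite{AD25} for a much more general study, and Xue \cite{Xue19} for a treatment of the central values through Jacobi forms. Multiplying a family of half-integral weight by a theta series and projecting to $\hg$ is Hida's method for the symmetric square \cite{Hid90}; see also Guerzhoy \cite{Gue95}. Finally, our proof of \eqref{eqn:key} splits a sum over $r$ according to whether $p\mid r$, as is done for Siegel forms in \cite[Proposition 4.5]{CdVP23}. What we add is identity \eqref{eqn:key}, and the observation that together with adjointness it suffices for the whole construction.

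\section{Modular forms}

Throughout, $k\geq1$ is odd and $M\in\{N,Np\}$. Petersson products are linear in the first variable and are divided by the index of the group in $\SL_2(\Z)$, so they do not depend on the level. The operators
\[
U\sum a_nq^n=\sum a_{pn}q^n,\qquad V\sum a_nq^n=\sum a_nq^{pn},
\]
as well as $\cD$, make sense over any coefficient ring.

\subsection{Integral weight}\label{subsec:integral}

The Hecke operators on the space $S_{k+1}(M)$ of cusp forms for $\Gamma_0(M)$ are given by
\begin{equation}\label{eqn:Tm}
a_n(T_m\phi)=\sum_{d\mid(n,m),\ (d,M)=1}d^k\,a_{nm/d^2}(\phi).
\end{equation}
The common eigenspaces of the $T_m$ with $(m,M)=1$ are called isotypic components. They are mutually orthogonal and stable under every $T_m$. For a normalised newform $g\in S_{k+1}^{\new}(N)$, the component in level $N$ is $\C g$. Hence
\begin{equation}\label{eqn:Tm-adjoint}
\langle T_m\phi,g\rangle=a_m(g)\langle\phi,g\rangle\qquad(\phi\in S_{k+1}(N),\ m\geq1).
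\end{equation}

Suppose that $g$ is ordinary. Then $\alpha_g\neq\beta_g$, because $\alpha_g\beta_g=p^k$. The component of $g$ in level $Np$ has the basis $g_\alpha=(1-\beta_gV)g$, $g_\beta=(1-\alpha_gV)g$. These are eigenforms for all the $T_m$, with $U$-eigenvalues $\alpha_g$ and $\beta_g$. For $\phi\in S_{k+1}(Np)$, let $J_g(\phi)$ be the coefficient of $g_\alpha$ in the $g$-isotypic component of $\phi$. Then $J_g\circ T_m=a_m(g_\alpha)J_g$ for all $m$. Since $(\alpha_g-\beta_g)g=\alpha_gg_\alpha-\beta_gg_\beta$, we have
\begin{equation}\label{eqn:J}
J_g\circ U=\alpha_gJ_g,\qquad\text{and}\qquad
J_g(\phi)=\left(1-\frac{\beta_g}{\alpha_g}\right)^{-1}\frac{\langle\phi,g\rangle}{\langle g,g\rangle}\quad\text{for }\phi\in S_{k+1}(N).
\end{equation}

\subsection{Half-integral weight}\label{subsec:half}

Let $S_{k+1/2}(M)$ be Kohnen's space of cusp forms $\xi=\sum c_m(\xi)q^m$ of weight $k+1/2$ on $\Gamma_0(4M)$, with $c_m(\xi)=0$ unless $-m\equiv0,1\pmod 4$. Let $f\in S_{2k}^{\new}(N)$ be a normalised newform. We use two facts from \cite[Theorem 2 and Proposition 4]{Koh82}.
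\begin{itemize}
\item[(K1)] The forms in $S_{k+1/2}(M)$ with the Hecke eigenvalues of $f$ away from $M$ make up a line $\C h_0$ if $M=N$, and the plane with basis $h_0$, $U^2h_0$ if $M=Np$.
\item[(K2)] The two subspaces of $S_{k+1/2}(Np)$ defined, for each sign, by the condition ``$c_m=0$ whenever $\left(\frac{-m}{p}\right)=\pm1$'' are orthogonal.
\end{itemize}

For $h\in\C h_0$, the Hecke relation at $p$ reads
\begin{equation}\label{eqn:Hecke}
a_p(f)\,c_m(h)=c_{p^2m}(h)+\left(\frac{-m}{p}\right)p^{k-1}c_m(h)+p^{2k-1}c_{m/p^2}(h),
\end{equation}
where the last term is zero if $p^2\nmid m$. The $p$-stabilisations of $f$ and $h$ are
\[
f_\alpha:=\alpha_f^{-1}(U-\beta_f)f=(1-\beta_fV)f,\qquad h_\alpha:=\alpha_f^{-1}(U^2-\beta_f)h\in S_{k+1/2}(Np).
\]
Replacing $m$ by $p^2m$ in \eqref{eqn:Hecke} gives $(U^2-\alpha_f)(U^2-\beta_f)h=0$. Thus
\begin{equation}\label{eqn:U2}
U^2h_\alpha=\alpha_fh_\alpha,\qquad U^2h=\alpha_fh_\alpha+\beta_fh.
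\end{equation}
As $\alpha_f\beta_f=p^{2k-1}$, relation \eqref{eqn:Hecke} also gives
\begin{equation}\label{eqn:calpha}
c_m(h_\alpha)=\left(1-\left(\frac{-m}{p}\right)\frac{\beta_f}{p^k}\right)c_m(h)\qquad\text{if }p^2\nmid m.
\end{equation}

\section{Shintani liftings and Saito--Kurokawa lifts}

\subsection{The \texorpdfstring{$\fd$}{d}-th Shintani lifting}\label{subsec:Shintani}

From now on, $\fd$ denotes a negative fundamental discriminant which is prime to $N$ and divisible by $p$. The Shimura lifting $\mathcal S_{\fd}:S_{k+1/2}(M)\to S_{2k}(M)$ is given by
\[
\mathcal S_{\fd}(\xi)=\sum_{n\geq1}\Bigl(\sum_{d\mid n,\ (d,M)=1}\chi_{\fd}(d)\,d^{k-1}c_{|\fd|n^2/d^2}(\xi)\Bigr)q^n .
\]
Since $\chi_{\fd}(p)=0$, this formula is the same for both values of $M$, and $\mathcal S_{\fd}U^2=U\mathcal S_{\fd}$. The Shintani lifting $\theta_{M,\fd}:S_{2k}(M)\to S_{k+1/2}(M)$ is the adjoint of $\mathcal S_{\fd}$. Both maps commute with the Hecke operators away from $M$ (see \cite{Koh85} or \cite[Section 2]{CdVP22}). In particular $\theta_{N,\fd}(f)\in\C h_0$, and comparing first coefficients gives $\mathcal S_{\fd}(h_0)=c_{|\fd|}(h_0)f$.

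For a given $f$, one can choose $\fd$ with $\theta_{N,\fd}(f)\neq0$. Indeed, suppose that $\chi_{\fd}(\ell)$ is the Atkin--Lehner eigenvalue $w_\ell$ of $f$ for each prime $\ell\mid N$. Then $c_{|\fd|}(\theta_{N,\fd}(f))$ is a non-zero multiple of $L(f,\chi_{\fd},k)$ \cite[p.~243]{Koh85}, and this twist has sign $(-1)^k\chi_{\fd}(-N)\prod_\ell w_\ell=+1$. By \cite[Theorem B]{FH95}, if a quadratic twist has sign $+1$, then some quadratic character with the same components at a given finite set of places yields a non-zero central value. We apply this to the places dividing $Np\infty$.

\begin{lemma}\label{lemma:norm}
Suppose that $h=\theta_{N,\fd}(f)$ is non-zero. Then $\langle h,h\rangle=c_{|\fd|}(h)\langle f,f\rangle$. In particular $c_{|\fd|}(h)>0$, and $h$ has real coefficients.
\end{lemma}

\begin{proof}
By adjointness, $\langle h,h\rangle=\langle\mathcal S_{\fd}(h),f\rangle=c_{|\fd|}(h)\langle f,f\rangle$. The eigenvalues of $f$ are real, so by (K1) conjugating the coefficients of $h$ produces a multiple of $h$. This multiple is $h$ itself, because $c_{|\fd|}(h)>0$.
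\end{proof}

The liftings in levels $N$ and $Np$ are compared in \cite[Section 3]{CdVP22}, from which we quote the equality
\begin{equation}\label{eqn:levels}
\theta_{Np,\fd}(f)=\theta_{N,\fd}(f),
\end{equation}
valid since $p\mid\fd$. The following consequence is recorded in \cite[Proposition 3.3]{CdVP23}; we include a derivation.

\begin{lemma}\label{lemma:stabilisation}
If $h=\theta_{N,\fd}(f)$, then $\theta_{Np,\fd}(f_\alpha)=h_\alpha$.
\end{lemma}

\begin{proof}
The $f$-isotypic planes in $S_{2k}(Np)$ and $S_{k+1/2}(Np)$ have the bases
\[
f^{\pm}=(U-a_p(f)\pm p^{k-1})f,\qquad h_0^{\pm}=(U^2-a_p(f)\pm p^{k-1})h_0 .
\]
The forms $f^\pm=\pm p^{k-1}(f\mp p^kVf)$ are orthogonal, having opposite Atkin--Lehner eigenvalues at $p$. The forms $h_0^\pm$ are orthogonal by \eqref{eqn:Hecke} and (K2). As $\mathcal S_{\fd}(h_0^\pm)=c_{|\fd|}(h_0)f^\pm$, the adjoint map is diagonal too, say $\theta_{Np,\fd}(f^\pm)=x^\pm h_0^\pm$. Subtracting these two equalities and using \eqref{eqn:levels}, we find $x^+=x^-$ and $h=x^+h_0$. Hence $\theta_{Np,\fd}$ sends $f$ to $h$ and $Uf$ to $U^2h$.
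\end{proof}

\subsection{The Saito--Kurokawa lift and its pullback}

For $\xi\in S_{k+1/2}(M)$, the series
\[
\SK_M(\xi)=\sum_{n,m\geq1}\ \sum_{r^2<4nm}\Bigl(\sum_{d\mid(n,r,m),\ (d,M)=1}d^k\,c_{(4nm-r^2)/d^2}(\xi)\Bigr)q_1^n\zeta^rq_2^m
\]
is a Siegel cusp form of genus two, weight $k+1$ and level $\Gamma_0^{(2)}(M)$ \cite{EZ85,Kra86,Ibu12}. Its pullback $\varpi(\SK_M(\xi))$ is obtained by setting $\zeta=1$. It lies in $S_{k+1}(M)\otimes S_{k+1}(M)$, which carries the product of the two Petersson products.

\begin{lemma}\label{lemma:pullback}
The operator $\cD$ of \eqref{eqn:D} maps $S_{k+1/2}(M)$ to $S_{k+1}(M)$. For $\xi\in S_{k+1/2}(N)$ and a normalised newform $g\in S_{k+1}^{\new}(N)$, we have
\[
\langle\varpi(\SK_N(\xi)),g\times g\rangle=\langle\cD\xi,g\rangle\langle g,g\rangle .
\]
\end{lemma}

\begin{proof}
Write $r=ds$ and sum over $s$. This shows that the coefficient of $q_1^nq_2^m$ in $\varpi(\SK_M(\xi))$ is
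\[
\sum_{d\mid(n,m),\ (d,M)=1}d^k\,a_{nm/d^2}(\cD\xi).
\]
The coefficient of $q_2$ is therefore $\cD\xi$, which proves the first claim. By \eqref{eqn:Tm}, the coefficient of $q_2^m$ is $T_m\cD\xi$. For $M=N$, pairing with $g$ in the first variable thus gives $\langle\cD\xi,g\rangle\,g$, by \eqref{eqn:Tm-adjoint}.
\end{proof}

\begin{corollary}\label{cor:central}
If $h=\theta_{N,\fd}(f)$ is non-zero, then
\[
\Lambda(f\otimes\Ad(g),k)^{\alg}=\frac{C(N,k)}{\Omega_f^-\,c_{|\fd|}(h)}\left(\frac{\langle\cD h,g\rangle}{\langle g,g\rangle}\right)^2 .
\]
\end{corollary}

\begin{proof}
Insert Lemmas \ref{lemma:norm} and \ref{lemma:pullback} into Theorem \ref{thm:central}. The product $\langle\cD h,g\rangle$ is real, since both forms have real coefficients.
\end{proof}

\section{On the Euler factor at \texorpdfstring{$p$}{p}}

Let $f\in S_{2k}^{\new}(N)$ and $g\in S_{k+1}^{\new}(N)$ be ordinary normalised newforms, and let $h\in S_{k+1/2}(N)$ have the eigenvalues of $f$. The form $\cD h_\alpha$ lies in $S_{k+1}(Np)$ by Lemma \ref{lemma:pullback}, and in this section we compute its coefficient along $g_\alpha$.

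\begin{theorem}\label{thm:Euler}
Identity \eqref{eqn:key} holds, and consequently
\[
J_g(\cD h_\alpha)=\frac{\mathcal E^{\circ}(f,\Ad(g))}{\mathcal E(\Ad(g))}\cdot\frac{\langle\cD h,g\rangle}{\langle g,g\rangle}.
\]
\end{theorem}

\begin{proof}
For any power series $\xi$, the $n$-th coefficient of $U^2\cD\xi$ is $\sum_rc_{4p^2n-r^2}(\xi)$. The terms with $p\mid r$ add up to the $n$-th coefficient of $\cD U^2\xi$. Hence the commutator
\[
(U^2\cD-\cD U^2)\,\xi=\sum_{n\geq1}\Bigl(\sum_{p\nmid r}c_{4p^2n-r^2}(\xi)\Bigr)q^n
\]
depends only on the coefficients $c_m(\xi)$ with $\left(\frac{-m}{p}\right)=1$. Put $\epsilon=1-\beta_f/p^k$. By \eqref{eqn:calpha}, the series $h_\alpha$ and $\epsilon h$ agree at all such indices, so the commutator takes the same value on both. In view of \eqref{eqn:U2}, this says that
\[
(U^2-\alpha_f)\,\cD h_\alpha=\epsilon\,(U^2-\beta_f)\,\cD h-\epsilon\,\alpha_f\,\cD h_\alpha .
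\]
Since $\alpha_f(1-\epsilon)=p^{k-1}$, this is \eqref{eqn:key}.

Now apply $J_g$ to \eqref{eqn:key}, which turns $U$ into $\alpha_g$, and multiply by $\alpha_g^{-2}=p^{-k}\beta_g/\alpha_g$. We get
\[
\left(1-\frac{\beta_g}{p\alpha_g}\right)J_g(\cD h_\alpha)=\mathcal E^{\circ}(f,\Ad(g))\,J_g(\cD h).
\]
The factor on the left is non-zero, because $\alpha_g$ and $\beta_g$ have the same complex absolute value. As $\cD h$ has level $N$, the theorem follows from \eqref{eqn:J}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic families}\label{sec:families}

\subsection{Hida families}

Let $\Lambda=\mathcal O[[1+p\Z_p]]$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_p$. A point of a finite flat $\Lambda$-algebra is a continuous $\mathcal O$-algebra homomorphism from it to $\C_p$. The point is classical of weight $w\in\Z_{\geq0}$ if it sends $[t]$ to $t^w$ for all $t\in1+p\Z_p$.

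A Hida family of tame level $N$ and trivial tame character is a primitive ordinary eigenform $\hg\in\cR_{\hg}[[q]]$ over a domain $\cR_{\hg}$, finite and flat over $\Lambda$, with the following property. At the classical points $\lambda$ whose weight $w$ lies in a certain class modulo $p-1$, the series $\hg(\lambda)$ is a normalised ordinary eigenform in $S_{w+2}(Np)$. It is the $p$-stabilisation of a newform $g_\lambda$ of level $N$, except possibly when $w=0$ \cite{Hid86}. We use all such points; restricting to an open set, as \cite{CdVP23} allows, only leaves fewer values to interpolate.

Write $r_0-1$ for the class of $\hg$, so that $r_0$ is odd. As in \cite{CdVP23}, the class of $\hf$ is assumed to be $2r_0-2$, since otherwise $\cX$ is empty. Let $\sigma$ be the automorphism $[t]\mapsto[t^2]$ of $\Lambda$, and let
\[
\cR=\cR_{\hf}\otimes_{\Lambda,\sigma}\cR_{\hg},\qquad\text{so that }[t]\otimes1=1\otimes[t^2].
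\]
We view $\cR$ as a $\Lambda$-algebra through the second factor. It is finite, flat and generically \'etale, hence reduced, and $\mathrm{Frac}(\cR)$ denotes its total ring of fractions. A fraction is regular at $\nu$ if it can be written with a denominator that does not vanish at $\nu$. A non-zero element of $\cR_{\hf}$ or $\cR_{\hg}$ divides a non-zero element of $\Lambda$, so it is invertible in $\mathrm{Frac}(\cR)$ and has finitely many zeros.

The points of $\cR$ of weight $k-1$ are the pairs $(\kappa,\lambda)$ of weights $(2k-2,k-1)$. They all belong to $\cX$ when $k>1$ and $k\equiv r_0\pmod{p-1}$. Thus $\cX$ meets each irreducible component of $\cR$ in an infinite set, and
\begin{equation}\label{eqn:density}
\text{an element of $\mathrm{Frac}(\cR)$ is determined by its values on any cofinite subset of $\cX$.}
\end{equation}

The next lemma is standard (cf.\ \cite[\S7.4]{Hid93}, \cite[Lemma 2.19]{DR14}). We recall the argument.

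\begin{lemma}\label{lemma:Hida}
Let $\pmb\phi\in\cR[[q]]$ be such that $\pmb\phi(\nu)\in S_{k+1}(Np)$ whenever $\nu\in\cX$ has weight $k-1$. Then there is an element $\mathcal J_{\hg}(\pmb\phi)\in\mathrm{Frac}(\cR)$ which is regular at each $\nu=(\kappa,\lambda)\in\cX$, with value $J_{g_\lambda}(\pmb\phi(\nu))$.
\end{lemma}

\begin{proof}
The compact space $\cR[[q]]$ injects continuously into $\prod_{\nu\in\cX}\C_p[[q]]$. Hence $U^{n!}\pmb\phi$ converges to a series $\sum\mathbf b_mq^m$ which specialises to the ordinary projections $\eord\pmb\phi(\nu)$. Note that $J_{g_\lambda}\circ\eord=J_{g_\lambda}$.

Let $\mathbf T$ be the ordinary cuspidal Hecke algebra of tame level $N$ over $\cR_{\hg}$, and let $\pi:\mathbf T\to\cR_{\hg}$ be the character attached to $\hg$. Fix $(\kappa_0,\lambda_0)\in\cX$. By Hida theory (\cite[Theorem 1.2 and Corollary 1.4]{Hid86}, \cite[\S7.3]{Hid93}), the algebra $\mathbf T$ is spanned by finitely many $T_m$ and is \'etale over $\cR_{\hg}$ at $\lambda_0\circ\pi$. So $\ker\pi$ vanishes locally at this point: it is killed by some $t=\sum t_mT_m$ with $\pi(t)(\lambda_0)\neq0$.

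For any $(\kappa,\lambda)\in\cX$ and any ordinary $\phi\in S_{k+1}(Np)$, the form $t(\lambda)\phi$ is then a multiple of $\hg(\lambda)$. Therefore
\[
\sum t_m(\lambda)\,a_m(\phi)=a_1(t(\lambda)\phi)=J_{g_\lambda}(t(\lambda)\phi)=\pi(t)(\lambda)\,J_{g_\lambda}(\phi).
\]
Thus $\mathcal J_{\hg}(\pmb\phi):=\pi(t)^{-1}\sum t_m\mathbf b_m$ has the required value wherever $\pi(t)\neq0$, in particular at $(\kappa_0,\lambda_0)$. By \eqref{eqn:density}, it does not depend on the point chosen.
\end{proof}

\subsection{The \texorpdfstring{$\Lambda$}{Lambda}-adic Shintani lifting}

A system of $p$-adic periods $\{\Omega_\kappa^-\}$ comes from a $\Lambda$-adic modular symbol attached to $\hf$. The specialisation of that symbol at $\kappa$ is $\Omega_\kappa^-$ times the minus modular symbol of $\hf(\kappa)$, normalised by its complex period. For any given classical point $\kappa_0$ there is a system with $\Omega^-_{\kappa_0}\neq0$ (\cite{GS93}, \cite[Corollary 4.6]{CdVP22}). The following result extends a construction of Stevens \cite{Ste94}.

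\begin{theorem}[{\cite[Theorem 5.9]{CdVP22}}]\label{thm:Theta}
For each system $\{\Omega_\kappa^-\}$ and each $\fd$ as in Section \ref{subsec:Shintani}, there is a series $\pmb\Theta=\sum_{m\geq1}\mathbf c(m)q^m\in\cR_{\hf}[[q]]$ such that
\[
\pmb\Theta(\kappa)=(-1)^{[k/2]}2^{-k}\cdot\frac{\Omega_\kappa^-}{\Omega_{f_\kappa}^-}\cdot\theta_{Np,\fd}(\hf(\kappa))
\]
at every classical point $\kappa$ of weight $2k-2$ with $k\equiv r_0\pmod{p-1}$.
\end{theorem}

In \cite{CdVP22} the coefficients lie in $\cR_{\hf}\otimes_{\Lambda,\sigma}\Lambda$, which we have identified with $\cR_{\hf}$ by the ring isomorphism $a\mapsto a\otimes1$.

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}

Let $\pmb\Theta$ be as in Theorem \ref{thm:Theta}. The sums over $r$ in \eqref{eqn:D} are finite, so $\cD$ commutes with specialisation. By Lemma \ref{lemma:pullback}, the series $\cD\pmb\Theta\in\cR[[q]]$ satisfies the hypothesis of Lemma \ref{lemma:Hida}.

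\begin{proposition}\label{prop:Ld}
Suppose that $\mathbf c(|\fd|)\neq0$. Then
\[
\mathcal L_{\fd}:=\frac{2\,\mathcal J_{\hg}(\cD\pmb\Theta)^2}{\mathbf c(|\fd|)}\in\mathrm{Frac}(\cR)
\]
is regular and satisfies \eqref{eqn:interpolation} at every $\nu=(\kappa,\lambda)\in\cX$ with $\Omega_\kappa^-\neq0$ and $\theta_{N,\fd}(f_\kappa)\neq0$. These conditions exclude only finitely many points.
\end{proposition}

\begin{proof}
Let $\nu\in\cX$, and write $f=f_\kappa$, $g=g_\lambda$, $h=\theta_{N,\fd}(f)$ and $u=(-1)^{[k/2]}2^{-k}\Omega_\kappa^-/\Omega_f^-$. By Theorem \ref{thm:Theta} and Lemma \ref{lemma:stabilisation}, we have $\pmb\Theta(\kappa)=u\,h_\alpha$. As $p$ divides $\fd$ exactly once, \eqref{eqn:calpha} gives
\[
\mathbf c(|\fd|)(\kappa)=u\,c_{|\fd|}(h).
\]
By Lemma \ref{lemma:norm}, the excluded points are therefore exactly the zeros of $\mathbf c(|\fd|)$ in $\cX$, and these are finite in number. At any other point, Theorem \ref{thm:Euler} and Corollary \ref{cor:central} give
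\[
\mathcal L_{\fd}(\nu)=\frac{2u\,J_g(\cD h_\alpha)^2}{c_{|\fd|}(h)}
=\frac{2u\,\Omega_f^-}{C(N,k)}\cdot\frac{\mathcal E^{\circ}(f,\Ad(g))^2}{\mathcal E(\Ad(g))^2}\cdot\Lambda(f\otimes\Ad(g),k)^{\alg}.
\]
Since $\mathscr C(N,k)=(-1)^{[k/2]}2^{k-1}C(N,k)$, the first factor on the right equals $\Omega_\kappa^-\,\mathscr C(N,k)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\nu_0=(\kappa_0,\lambda_0)\in\cX$. It is enough to find an element of $\mathrm{Frac}(\cR)$ which is regular and satisfies \eqref{eqn:interpolation} on a cofinite subset of $\cX$ containing $\nu_0$. Indeed, by \eqref{eqn:density} such an element is unique and does not depend on $\nu_0$.

Choose $\fd$ with $\theta_{N,\fd}(f_{\kappa_0})\neq0$, as in Section \ref{subsec:Shintani}. If $\Omega_{\kappa_0}^-\neq0$, then $\mathbf c(|\fd|)(\kappa_0)\neq0$ by the formula just obtained for this value, and we take $\mathcal L_{\fd}$.

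If $\Omega_{\kappa_0}^-=0$, pick a second system of periods $\{\Omega'_\kappa\}$ with $\Omega'_{\kappa_0}\neq0$, and let $\mathbf c'(|\fd|)$ and $\mathcal L'_{\fd}$ be the corresponding elements. The quotient $\mathbf c(|\fd|)/\mathbf c'(|\fd|)$ takes the value $\Omega_\kappa^-/\Omega'_\kappa$ wherever its denominator is non-zero, in particular at $\nu_0$. Its product with $\mathcal L'_{\fd}$ is the required element.
\end{proof}

\end{document}
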